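\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cc}{{\bm c}}
\newcommand{\xx}{{\bm x}}
\newcommand{\yy}{{\bm y}}
\newcommand{\xxi}{{\bm\xi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
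\newcommand{\good}{\bm{1}_{p\nmid\Delta(\cc)}}
\newcommand{\bad}{\bm{1}_{p\mid\Delta(\cc)}}

\begin{document}

\title{A short route from the Ratios Conjectures to sums of three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved, under conjectures on a family of Hasse--Weil $L$-functions and on square divisors of a discriminant, that sums of three nonnegative cubes have positive lower density, and that almost every integer $a\not\equiv\pm4\bmod 9$ is a sum of three cubes. We give a short proof of this theorem, and of the asymptotic formulas for diagonal cubic forms in six variables that accompany it, including the one with a power saving. Our hypotheses are Wang's, except that automorphy and GRH are needed for fewer $L$-functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Put $F_0(\yy)=y_1^3+y_2^3+y_3^3$. Congruences prevent $F_0$ from representing the integers $a\equiv\pm4\bmod 9$, and Heath-Brown \cite{HB92} has conjectured that it represents all the others. Far less is known. For nonnegative variables, Wooley \cite{Wo} obtains $\gg A^{0.917}$ values in $[0,A]$. Hooley \cite{Ho86b,Ho97} and Heath-Brown \cite{HB98} obtain $\gg_\eps A^{1-\eps}$ values, on the assumption that certain Hasse--Weil $L$-functions have the expected analytic properties and satisfy the Grand Riemann Hypothesis (GRH). We give a short proof of the main theorem of \cite{W}, which removes this $\eps$.

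\begin{theorem*}[Wang]
Grant automorphy, GRH, the Ratios Conjectures and the Square-free Sieve Conjecture, in the form of Conjectures~\ref{HW}, \ref{R2}, \ref{SF} and~\ref{RA} for $x_1^3+\dots+x_6^3$. Then $F_0(\ZZ_{\ge0}^3)$ has positive lower density, and the integers $a\not\equiv\pm4\bmod9$ outside $F_0(\ZZ^3)$ have density zero.
\end{theorem*}

The theorem rests on a point count in six variables. Fix nonzero integers $F_1,\dots,F_6$, put $F(\xx)=\sum F_ix_i^3$, and let $V\subset\PP^5$ be the hypersurface $F=0$. Let $N_F(X)$ count the integral zeros of $F$ in $[-X,X]^6$. For $w\in C_c^\infty(\RR^6)$ and $X\ge1$, put
\[
N_{F,w}(X)=\sum_{F(\xx)=0}w(\xx/X),\qquad
E_{F,w}(X)=N_{F,w}(X)-\fS\,\sigma_w X^3-\sum_{L\in\Upsilon}\sum_{\xx\in L\cap\ZZ^6}w(\xx/X).
\]
Here $\fS$ is the singular series, $\sigma_w=\lim_{\eps\to0}(2\eps)^{-1}\int_{\abs F\le\eps}w$, and $\Upsilon$ is the finite set of three-dimensional subspaces of $\QQ^6$ contained in $F=0$. Conjectures of Hooley \cite{Ho86a} and Manin predict that $E_{F,w}(X)=o(X^3)$. We call $w$ \emph{clean} if its support avoids the coordinate hyperplanes.

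Let $V_\cc$ be the section of $V$ by $\cc\cdot\xx=0$, and let $\Delta(\cc)$ be its discriminant (see \S\ref{delta}). Let $\cS_0$ and $\cS_1$ be the subsets of $\ZZ^6$ on which $\Delta=0$ and $\Delta\ne0$. The $L$-functions below are described in \S\ref{Lfns}. Following \cite{W}, for $\cc\in\cS_1$ we write
\[
\Phi^{\cc,1}(s)=\zeta(2s)^{-1}L(s+\tfrac12,V)^{-1}L(s,V_\cc)^{-1}.
\]

\begin{conjecture}[HW]\label{HW}
For $\cc\in\cS_1$, each of $\zeta(s)$, $L(s,V_\cc)$ and $L(s,V_\cc,\wedge^2)$ agrees at every place with the $L$-function of an isobaric automorphic representation, and has no zero with $\Re s>1/2$.
\end{conjecture}

\begin{conjecture}[R2$'$]\label{R2}
If $f$ is entire and decays rapidly in $0\le\Re s\le2$, and $1\le N\le C^3$, then
\[
\sum_{\cc\in\cS_1\cap[-C,C]^6}\Bigl|\int_{(3/2)}\Phi^{\cc,1}(s)f(s)N^s\,ds\Bigr|^2
\ll C^6N\sup_{0\le\sigma\le2}\int_\RR(1+\abs\tau)^2\abs{f(\sigma+i\tau)}^2\,d\tau.
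\]
\end{conjecture}

\begin{conjecture}[SFSC]\label{SF}
For some $\eta_0>0$ and all $1\le P\le C^{3/2}$, only $O(C^6P^{-\eta_0})$ vectors $\cc\in\ZZ^6\cap[-C,C]^6$ have $p^2\mid\Delta(\cc)$ for some prime $p\in[P,2P)$.
\end{conjecture}

\begin{theorem}\label{T1}
Let $F=x_1^3+\dots+x_6^3$. Under \textup{(HW)}, \textup{(R2$'$)} and \textup{(SFSC)}, we have $N_F(X)\ll X^3$. Moreover, $F_0(S^3)$ has positive lower density whenever $S\subseteq\ZZ_{\ge0}$ does.
\end{theorem}

An asymptotic formula requires first moments over smaller sets. Given $C\ge2$ and an integer $M\ge1$, a \emph{cell of level $M$} is a set
\[
\cQ=\{\cc\in\cS_1:\ \cc\equiv\bm a\bmod q,\ \ b_i\le Mc_i/C<b_i+1\ (1\le i\le6)\},
\]
where $1\le q\le M$ and the $b_i$ are integers in $[-M,M)$. The recipe of \cite{CFZ} predicts that the mean of $\Phi^{\cc,1}(s)$ over $\cQ$ is close to
\[
\cA_\cQ(s)=\prod_p\frac{\EE_{\cc\in\bm a+q\ZZ_p^6}[L_p(s,V_\cc)^{-1}]}{\zeta_p(2s)L_p(s+\frac12,V)}.
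\]
The product converges by Lemma~\ref{Abound}. Put $\sigma(C)=1/2+1/\log C$.

\begin{conjecture}[RA1$o$]\label{RA}
Fix $M$ and let $C\to\infty$. Uniformly over cells $\cQ$ of level $M$ and over $s=\sigma(C)+i\tau$ with $\abs\tau\le\log C$, we have
\begin{equation}\label{first}
\sum_{\cc\in\cQ}\Phi^{\cc,1}(s)=(1+o(1))\,\abs\cQ\,\cA_\cQ(s).
\end{equation}
\end{conjecture}

\begin{theorem}\label{T2}
Under \textup{(HW)}, \textup{(R2$'$)}, \textup{(SFSC)} and \textup{(RA1$o$)}, we have $E_{F,w}(X)=o(X^3)$ for every clean $w$, and $V$ satisfies the Hasse principle. If $F=x_1^3+\dots+x_6^3$, then $w$ need not be clean, and almost every integer $a\not\equiv\pm4\bmod9$ lies in $F_0(\ZZ^3)$.
\end{theorem}

Two quantitative hypotheses lead to a power saving.

\begin{conjecture}[RA1$\delta$]
For some $\eta_1>0$, formula \eqref{first} holds with $O(C^{-\eta_1})$ in place of $o(1)$, uniformly for $M\le C^{\eta_1}$ and $\abs\tau\le M$.
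\end{conjecture}

\begin{conjecture}[EKL]
There is a nonzero form $H\in\ZZ[\cc]$, divisible by $\Delta$ over $\QQ$, such that $L_p(s,V_{\cc'})=L_p(s,V_\cc)$ whenever $\cc,\cc'\in\ZZ_p^6$, $H(\cc)\ne0$ and $\cc'\equiv\cc\bmod pH(\cc)$.
\end{conjecture}

\begin{theorem}\label{T3}
Under \textup{(HW)}, \textup{(SFSC)}, \textup{(RA1$\delta$)} and \textup{(EKL)}, there is $\delta=\delta(\eta_0,\eta_1,\deg H)>0$ such that $E_{F,w}(X)\ll X^{3-\delta}$ for every clean $w$.
\end{theorem}

These results are Theorems~1.3, 1.6 and~1.9 and Corollary~1.7 of \cite{W}. Every hypothesis above is assumed there. That paper also assumes automorphy and GRH for $L(s,V)$ and for the tensor and symmetric squares of $L(s,V_\cc)$, which we do not need.

\subsection{Proof overview}

We keep the framework of \cite{W}, which also underlies the function field results of Browning, Glas and Wang \cite{BGW1,BGW2}. The delta method expresses $E_{F,w}(X)$ as a sum, over $\cc\in\cS_1$ and moduli $n$, of an exponential sum times an oscillatory integral. The Dirichlet series of the exponential sums is the product of $\Phi^{\cc,1}$, an exterior square factor, and a remainder governed by the primes dividing $\Delta(\cc)$. This factorization is Wang's idea. So are the use of $\Delta$ to make the integral decay, and the roles of the square-free sieve and of Kisin's theorem.

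We apply Cauchy--Schwarz against $\Phi^{\cc,1}$. Each of the other three objects (the exterior square factor, the remainder and the integral) has a crude pointwise bound and a saving in mean square. A geometric mean of the three resulting estimates gives all three savings at once. The ranges that this misses admit a power saving in $X$, so GRH suffices there. As any positive exponents will do, the long parts of \cite{W} can be replaced as follows.

\begin{enumerate}
\item \emph{Bad moduli} (\cite[\S9]{W}). Parseval's identity handles short moduli. A long modulus splits into at most twelve factors, each short or a prime power. We need neither the Bus\'e--Jouanolou theorem, nor sieves over composite moduli, nor a second moment saving for long moduli. See Proposition~\ref{P3}.
\item \emph{The integral} (\cite[\S8]{W}). We integrate by parts in all seven variables together. The full gradient of the phase is bounded below by the discriminant, so no subdivision near stationary points is needed. See Proposition~\ref{integral}.
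\item \emph{The exterior square} (\cite[\S\S6.2, 6.6]{W}). We do not prove that most of the $L$-functions are cuspidal and symplectic. We allow a pole, and bound its residue using a short, periodic partial sum. See Proposition~\ref{P2}.
\item \emph{Local constancy} (\cite[\S\S7.3--7.4]{W}). Compactness replaces the recursively constructed partitions. For the power saving, we sort the vectors $\cc$ by a single greatest common divisor. See \S\ref{cancel}.
\end{enumerate}

We use no lemma proved in \cite{W}. The published results that we quote are collected in \S\S\ref{delta}--\ref{Lfns}. Among them is the unconditional evaluation of the terms with $\Delta(\cc)=0$, which is also quoted without proof in \cite{W}. The passage from six cubes to three, which \cite{W} takes from \cite{Wd}, is proved here in \S\ref{three}.

\subsection{Conventions}

Implied constants may depend on $F$, $w$, $H$, $\eps$, $A$ and the constants in the hypotheses. The exponent $\eps>0$ is arbitrarily small and $A$ is arbitrarily large. The exponent $\eta>0$ depends at most on $\eta_0$. All three may change between occurrences. We write $e_n(x)=e(x/n)=e^{2\pi ix/n}$ and $\norm\cc=\max\abs{c_i}$. The notation $n\mid d^\infty$ means that every prime factor of $n$ divides $d$. For $d\ne0$, there are $O(\abs{dN}^\eps)$ such $n\le N$.

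The symbol $\EE$ denotes the mean of a function of $\cc$ over a period, or with respect to $p$-adic Haar measure. At scale $C$, a set has \emph{density} $O(\delta)$ if it has $O(\delta C^6)$ points in $[-C,C]^6$. Finally,
\[
\norm{g}_{k,C}=\Bigl(C^{-6}\sum_{\cc\in\cS_1,\ \norm\cc\le C}\abs{g(\cc)}^k\Bigr)^{1/k}.
\]

\section{Background on the discriminant and the delta method}\label{delta}

Put $D=F_1\cdots F_6$ and $z_i=(Dc_i^3/F_i)^{1/2}$. With $I$ running over the nonempty proper subsets of $\{1,\dots,6\}$, and with products over all choices of sign, define
\[
\Delta=6D\prod_\pm(z_1\pm z_2\pm\dots\pm z_6),\qquad
\Delta_I=\prod_\pm\Bigl(\sum_{i\in I}\pm z_i\Bigr),\qquad
\Pi=6D\prod_I\Delta_I.
\]
These are forms in $\ZZ[\cc]$, and $\deg\Delta=48$. Our $\Delta$ differs from that of \cite{W} by a constant factor, which affects none of the conjectures. In each variable that it involves, $\Delta$ or $\Delta_I$ has a constant leading coefficient dividing a power of $6D$. The substitution $\cc=\nabla F(\xx)$ turns $z_i$ into $\pm(27D)^{1/2}F_ix_i^3$. Hence
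\begin{equation}\label{div}
F(\xx)\mid\Delta(\nabla F(\xx))\quad\text{in }\ZZ[\xx].
\end{equation}

Given $\cc$, call a prime $p$ \emph{good} if $p\nmid\Delta(\cc)$, and \emph{bad} otherwise. A bad prime is \emph{degenerate} if $p\mid\Pi(\cc)$, and \emph{nodal} otherwise.

\begin{lemma}\label{sing}
At a good prime, $V_\cc$ has smooth reduction. At a nodal prime, the reduction has exactly one singular point over $\overline\FF_p$. This point is defined over $\FF_p$ and has no zero coordinate.
\end{lemma}

\begin{proof}
In both cases $p\nmid6D$ and $p\nmid\cc$. The singular points are represented by the solutions of $\nabla F(\xx)=\cc$, $F(\xx)=0$. Solutions of the first equation differ only by signs, so the system is soluble exactly when $p\mid\Delta(\cc)$. A zero coordinate, or a second solution other than $\pm\xx$, would make a proper subsum of $\sum F_ix_i^3$ vanish. Then $p\mid\Pi(\cc)$.
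\end{proof}

\begin{lemma}\label{sparse}
Let $C\ge1$.
\begin{enumerate}
\item A prime $p$ is bad for a proportion $O(p^{-1})$ of the classes $\cc\bmod p$, and degenerate for a proportion $O(p^{-2})$.
\item For fixed $\theta\in(0,1)$, the $\cc$ with a degenerate prime $p\ge C^\theta$ have density $O(C^{-\theta})$.
\item Fix $P\in\ZZ[\cc]$ of degree $k\ge1$. For $1\le m\le C$, the $\cc$ with $m\mid P(\cc)$ have density $O(m^{-1/k+\eps})$.
\item For $y>0$, the $\cc$ with $\abs{\Delta(\cc)}\le yC^{48}$ have density $O(y^{1/48}+C^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we may assume $p\nmid6D$. Fix $I$ and $j\notin I$. The condition $p\mid\Delta_I(\cc)$ does not involve $c_j$, and holds for a proportion $O(1/p)$ of the classes. Once the other coordinates are chosen, $p\mid\Delta(\cc)$ leaves $O(1)$ classes for $c_j$. This gives (1).

Part (2) is a simple case of Ekedahl's sieve \cite{Ek}. The zeros of $\Delta_I$ have density $O(1/C)$. A nonzero value of $\Delta_I$ has $O(1)$ prime factors $p\ge C^\theta$, and each leaves $O(1+C/p)$ choices for $c_j$.

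For (3), a unimodular substitution lets us assume that $P$ has a term $ac_6^k$ with $a\ne0$. Fix $c_1,\dots,c_5$. If $p^l\mid P(\cc)$, then $v_p(c_6-z)\ge(l-v_p(a))/k$ for one of the $k$ roots $z\in\overline\QQ_p$. So $m\mid P(\cc)$ holds for a proportion at most $(\abs a/m)^{1/k}\prod_{p\mid m}k$ of the classes modulo $m$. Similarly, in (4), $c_6$ must lie within $O(y^{1/48}C)$ of a complex root.
\end{proof}

We turn to the delta method of \cite{DFI,HB96}. Put $Z=X^{1/2}$. Let $h$ be the function of \cite[\S3]{HB96}, and define
\begin{align*}
S^\natural_\cc(n)&=n^{-7/2}\sum_{a\in(\ZZ/n\ZZ)^\times}\ \sum_{\xx\bmod n}e_n(aF(\xx)+\cc\cdot\xx),\\
W(r,\xxi)&=r^{-2}\int_{\RR^6}w(\xx)h(r,F(\xx))e(-\xxi\cdot\xx/r)\,d\xx,\\
\Sigma(\cS)&=Z^{-6}\sum_{\cc\in\cS}\sum_{n\ge1}n^{-1/2}S^\natural_\cc(n)\,W(n/Z^3,\cc/Z).
\end{align*}
By \cite[Theorem~2]{HB96}, we have $N_{F,w}(X)=X^3\Sigma(\ZZ^6)+O(X^{-A})$. By \cite[Lemmas~4 and~5]{HB96}, $h(r,y)$ vanishes for $r\ge\max(1,2\abs y)$, and for bounded $y$ we have
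\begin{equation}\label{hbound}
r^{j+k}\partial_r^j\partial_y^kh(r,y)\ll_{j,k}r^{-1}(1+\abs y/r)^{-A}.
\end{equation}

\begin{theorem}[{\cite[Corollary~1.2]{Wa}}]
If $\bm0$ is not in the support of $w$, then unconditionally
\[
X^3\Sigma(\cS_0)=\fS\,\sigma_wX^3+\sum_{L\in\Upsilon}\sum_{\xx\in L\cap\ZZ^6}w(\xx/X)+O(X^{11/4+\eps}).
\]
\end{theorem}

For clean $w$, it follows that
\begin{equation}\label{reduction}
X^{-3}E_{F,w}(X)=\Sigma(\cS_1)+O(X^{-1/4+\eps}).
\end{equation}

The sums $S^\natural_\cc(n)$ are real, and multiplicative in $n$. Write $\operatorname{sq}$ and $\operatorname{cub}$ for the square-full and cube-full parts of a nonzero integer. We use the classical estimate of Hooley and Heath-Brown,
\begin{equation}\label{classical}
S^\natural_\cc(n)\ll n^{1/2+\eps}\prod_{c_i\ne0}\operatorname{sq}(c_i)^{1/4}\prod_{c_i=0}\operatorname{cub}(n)^{1/6};
\end{equation}
see \cite[(5.1), (5.2)]{HB98}, or \cite[\S4]{Wb} for this formulation. In particular, $\fS=\sum_nn^{-5/2}S^\natural_{\bm0}(n)$ converges absolutely, and
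\begin{equation}\label{SQ}
\fS(Q):=Q^{-5}\#\{\xx\bmod Q:Q\mid F(\xx)\}=\sum_{n\mid Q}n^{-5/2}S^\natural_{\bm0}(n)\ll1.
\end{equation}

\section{Background on the \texorpdfstring{$L$}{L}-functions}\label{Lfns}

The functions $L(s,V_\cc)$, $L(s,V_\cc,\wedge^2)$ and $L(s,V)$ are attached to $H^3(V_\cc)$, to its exterior square, and to the primitive part of $H^4(V)$. They have degrees $10$, $45$ and $22$, and we normalize them to have critical line $\Re s=1/2$. The inverse roots of all their local factors have modulus at most $1$ \cite[Corollary~1.2]{La}.

At a good prime $p$, let $\alpha_j$ and $\beta_j$ be the inverse roots for $V_\cc$ and $V$. For $q=p^k$ we have
\begin{equation}\label{trace}
\#V_\cc(\FF_q)=\#\PP^3(\FF_q)-q^{3/2}\sum_j\alpha_j^k,\qquad
\#V(\FF_q)=\#\PP^4(\FF_q)+q^2\sum_j\beta_j^k.
\end{equation}
Thus the $\alpha_j$ depend only on $\cc\bmod p$. We write $\lambda_\cc(p)=\sum\alpha_j$, $\lambda^\wedge_\cc(p)=\sum_{i<j}\alpha_i\alpha_j$ and $\lambda_V(p)=\sum\beta_j$. For an arbitrary prime $p$, Kisin's theorem \cite[Theorem~5.1]{Ki} shows that $L_p(s,V_\cc)$ is locally constant on $\{\cc\in\ZZ_p^6:\Delta(\cc)\ne0\}$.

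Now assume (HW), and let $L$ be one of the functions listed there. Its conductor is supported on the bad primes, with bounded exponents \cite[Lemmas~3.11 and~3.13]{ST}, and so is $\ll\norm\cc^{O(1)}$. Its gamma factor belongs to a finite set. The usual consequences of GRH \cite[Theorem~5.19]{IK} therefore give
\begin{equation}\label{GRH}
1/L(s)\ll(\norm\cc\,\abs s)^\eps,\qquad(s-1)\zeta(s)\ll\abs s^{1+\eps}\qquad(\Re s\ge\tfrac12+\eps).
\end{equation}
We also need a crude bound nearer the critical line. Suppose that $C$ is large, $\norm\cc\le C$, $2\le\abs\tau\le C$ and $\sigma(C)\le\sigma\le3/2$. The expansion of $L'/L$ over nearby zeros \cite[Proposition~5.7]{IK} gives $(L'/L)(\sigma+i\tau)\ll(\log C)/(\sigma-\frac12)$. Integrating in $\sigma$, and bounding the other two factors of $\Phi^{\cc,1}$ by their Euler products, we get
\begin{equation}\label{near}
\abs{\Phi^{\cc,1}(\sigma+i\tau)}\le\exp(O(\log C\log\log C)).
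\end{equation}

\section{Local control on exponential sums}

This section is unconditional. For $q=p^k$ with $k\in\{1,2\}$, put
\[
T_\cc(q)=q^{-7/2}\sum_{a\in\FF_q^\times}\sum_{\xx\in\FF_q^6}e_p\bigl(\operatorname{Tr}(aF(\xx)+\cc\cdot\xx)\bigr),
\]
so that $T_\cc(p)=S^\natural_\cc(p)$. The next two lemmas have much more general counterparts in \cite{Wc}. For our purposes, the classical projection from a node is enough.

\begin{lemma}\label{prime}
We have $T_\cc(q)\ll q^{1/2}$, and $T_\cc(q)\ll1$ unless $p$ is degenerate. If $p$ is good, then
\begin{equation}\label{goodT}
T_\cc(q)=-\sum_j\alpha_j^k-q^{-1/2}\sum_j\beta_j^k.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $p\nmid6D$. Weil's bound for the six sums over the $x_i$ gives the first estimate. If $p\nmid\cc$, then averaging over the substitutions $(a,\xx)\mapsto(t^{-3}a,t\xx)$ gives
\[
q^{7/2}T_\cc(q)=\sum_\xx\frac{(q\bm1_{F(\xx)=0}-1)(q\bm1_{\cc\cdot\xx=0}-1)}{q-1}
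=q^2(\#V_\cc-\#\PP^3)-q(\#V-\#\PP^4),
\]
where points are counted over $\FF_q$. With \eqref{trace}, this proves \eqref{goodT}. It remains to show that $\#V_\cc=\#\PP^3+O(q^{3/2})$ when $p$ is nodal.

Let $\xx$ be the singular point given by Lemma~\ref{sing}. The quadratic form $3\sum F_ix_iy_i^2$ is nondegenerate, $\xx$ is isotropic for it, and $\xx^\perp$ is the hyperplane $\cc\cdot\yy=0$. The form induced on $\xx^\perp/\langle\xx\rangle$ is therefore nondegenerate. So, in coordinates centered at $\xx$, the threefold $V_\cc$ has an equation $y_0Q_2(y_1,\dots,y_4)+Q_3(y_1,\dots,y_4)=0$, where $Q_2=0$ is a smooth quadric in $\PP^3$ and $Q_3$ is cubic.

The intersection $\Gamma$ of $Q_2=0$ and $Q_3=0$ is a smooth curve, since a relation $y_0\nabla Q_2+\nabla Q_3=0$ at one of its points would give a second singular point of $V_\cc$. As a complete intersection, $\Gamma$ is geometrically connected of genus $4$. Hence $\#\Gamma=q+O(q^{1/2})$. Solving for $y_0$, we find
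\[
\#V_\cc=1+\bigl(\#\PP^3-\#\{Q_2=0\}\bigr)+q\,\#\Gamma=\#\PP^3+O(q^{3/2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{means}
We have $\EE[\bad S^\natural_\cc(p)^2]\ll p^{-1}$, and
\[
\EE[\good\lambda_\cc(p)]=-p^{-1/2}\lambda_V(p)+O(p^{-1}),\qquad
\EE[\good\lambda^\wedge_\cc(p)]=1+O(p^{-1/2}).
\]
\end{lemma}

\begin{proof}
We may assume $p\nmid6D$. Let $n_p=p^5+O(p^3)$ count the zeros of $F$ in $\FF_p^6$. Orthogonality in $\cc\in\FF_p^6$ gives
\[
\EE[T_\cc(p)]=\frac{p-1}{p^{7/2}},\qquad
\EE[T_\cc(p)^2]=\frac{(p^2-2p)n_p+p^6}{p^7},\qquad
\EE[T_\cc(p^2)]=\frac{p^2n_p-p^6}{p^7}.
\]
For the last formula, note that averaging forces $\xx=t\yy$ with $\yy\in\FF_p^6$, where $t\ne0$ is a fixed element of trace zero. The last two means are $1+O(p^{-1})$. By Lemmas~\ref{sparse}(1) and~\ref{prime}, the classes for which $p$ is bad contribute $O(p^{-1})$ to each of the three means. On the other classes, \eqref{goodT} gives
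\[
\lambda_\cc(p)=-T_\cc(p)-p^{-1/2}\lambda_V(p),\qquad
2\lambda^\wedge_\cc(p)=T_\cc(p)^2+T_\cc(p^2)+O(p^{-1/2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{powers}
Let $l\ge2$.
\begin{enumerate}
\item If $S^\natural_\cc(p^l)\ne0$, then $p^{\lfloor l/2\rfloor}\mid\Delta(\cc)$.
\item If $p\nmid6Dc_1\cdots c_6$, then $S^\natural_\cc(p^l)\ll p^{-l/2}\gcd(p^l,\Delta(\cc))$.
\item We have $\EE[S^\natural_\cc(p^l)^2]\ll1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $k=\lfloor l/2\rfloor$. Translating $(a,\xx)$ by multiples of $p^{l-k}$ changes the phase linearly modulo $p^l$. So the sum vanishes unless $F(\xx)\equiv0$ and $a\nabla F(\xx)+\cc\equiv0\bmod p^k$ for some $(a,\xx)$. Now use \eqref{div}.

(2) The critical points of each $aF_ix_i^3+c_ix_i$ are nondegenerate modulo $p$. The standard evaluation by quadratic Gauss sums gives
\[
S^\natural_\cc(p^l)=p^{-l/2}\sum_{a\nabla F(\xx)+\cc\equiv0\bmod p^l}\Bigl(\frac{-Dx_1\cdots x_6}{p}\Bigr)^le_{p^l}(-2aF(\xx)).
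\]
The units $t$ act freely on these pairs by $(a,\xx)\mapsto(t^{-2}a,t\xx)$. There are at most $32$ orbits, as one sees by normalizing $x_1=1$. The Legendre symbol is constant on each orbit. So each orbit contributes a Ramanujan sum, of modulus at most $\gcd(p^l,F(\xx))$. This number divides $\Delta(\cc)$ by \eqref{div}.

(3) By Parseval's identity, the mean equals
\[
p^{-7l}\sum_{\xx\bmod p^l}\bigl(p^l\bm1_{p^l\mid F(\xx)}-p^{l-1}\bm1_{p^{l-1}\mid F(\xx)}\bigr)^2\le\fS(p^l)+\fS(p^{l-1}),
\]
which is bounded by \eqref{SQ}.
\end{proof}

\section{Statistics of three Dirichlet series}

For $\cc\in\cS_1$, define two more Euler products by
\[
\Phi^{\cc,2}(s)=\prod_{p\nmid\Delta(\cc)}\frac{\zeta_p(2s)}{L_p(2s,V_\cc,\wedge^2)},\qquad
\sum_{n\ge1}\frac{S^\natural_\cc(n)}{n^s}=\Phi^{\cc,1}(s)\Phi^{\cc,2}(s)\Phi^{\cc,3}(s).
\]
This is a regrouping of the factorization in \cite[\S7.1]{W}. Let $a_{\cc,j}(n)$ be the coefficients of $\Phi^{\cc,j}$. Fix $\psi\in C_c^\infty((\frac12,2))$ with $\sum_{k\ge0}\psi(x/2^k)=1$ for $x\ge1$. For $N\ge1$ and $t\in\RR$, put $\psi_t(x)=\psi(x)x^{-1/2-it}$ and
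\[
P_j=P_j(\cc;N,t)=N^{-1/2}\sum_{n\ge1}a_{\cc,j}(n)\psi_t(n/N)\qquad(j=1,2,3).
\]
We assume (HW) throughout this section.

\subsection{The main factor}

Let $f(s)=\int_0^\infty\psi_t(x)x^{s-1}dx$. This function is entire, and is $O((1+\abs{s-it})^{-A})$ for $0\le\Re s\le2$. Mellin inversion gives
\[
P_1=I_\cc(f):=\frac1{2\pi i}\int_{(3/2)}\Phi^{\cc,1}(s)f(s)N^{s-1/2}\,ds.
\]
Moving the line to $\Re s=\frac12+\eps$ and using \eqref{GRH}, we get
\begin{equation}\label{P1sup}
P_1\ll(\norm\cc N)^\eps(1+\abs t).
\end{equation}
If (R2$'$) holds, then applying it at scale $\max(C,N^{1/3})$ gives
\begin{equation}\label{P1mean}
\norm{P_1}_{2,C}\ll(1+N/C^3)(1+\abs t).
\end{equation}

\begin{lemma}\label{Abound}
For a cell $\cQ$ of level $M$, the product $\cA_\cQ(s)$ converges absolutely and uniformly for $\Re s\ge2/5$, and is $O(M^\eps)$ there.
\end{lemma}

\begin{proof}
The factors with $p\mid q$ are $O(1)$. For $p\nmid q$, put $x=p^{-s}$. Lemmas~\ref{sparse}(1) and~\ref{means} give
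\[
\EE[L_p(s,V_\cc)^{-1}]=1+p^{-1/2}\lambda_V(p)x+x^2+O(p^{-1}\abs x+p^{-1/2}\abs x^2+\abs x^3).
\]
The same expansion holds for $\zeta_p(2s)L_p(s+\frac12,V)$. The factor at $p$ is thus $1+O(p^{-6/5})$.
\end{proof}

\begin{proposition}\label{cells}
Let $\cQ$ be a cell of level $M$, and let $C\to\infty$.
\begin{enumerate}
\item Assume \textup{(R2$'$)} and \textup{(RA1$o$)}. If $M$ is fixed, then $\sum_{\cc\in\cQ}P_1=o(C^6)$, uniformly for $t\ll1$ and $C\le N\ll C^3$.
\item Assume \textup{(RA1$\delta$)} with $\eta_1\le1/10$, and let $M=\lfloor C^{\eta_1}\rfloor$. Then $\sum_{\cc\in\cQ}P_1\ll\abs\cQ M^{-1/3}$ for $\abs t\le M^{1/4}$ and $C\le N\le C^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
As in \cite{W}, we damp $f$ by a Gaussian. In case (1), fix a large $B$ and put $U=\log C$. In case (2), put $B=U=M$. Let $f_B(s)=f(s)e^{s^2/B}$, so that $f-f_B\ll\abs s^2\abs f/B$ for $0\le\Re s\le2$. Then $\sum_{\cc\in\cQ}I_\cc(f-f_B)$ is $O(C^6/B)$ in case (1), by (R2$'$) and Cauchy--Schwarz. In case (2) it is $O(\abs\cQ C^\eps M^{-1/2})$, by \eqref{GRH}.

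In $I_\cc(f_B)$, push the part of the contour with $\abs{\operatorname{Im}s}\le U$ to the line $\Re s=\sigma(C)$. By \eqref{near}, the two horizontal segments and the two remaining rays contribute
\[
\ll\exp\bigl(O(\log C\log\log C)-U^2/B\bigr),
\]
which is $O(C^{-1})$ for large $C$. On the vertical segment we have $N^{s-1/2}\ll1$ and $\int\abs{f_B}\ll1$. So \eqref{first} lets us replace the mean of $\Phi^{\cc,1}$ over $\cQ$ by $\cA_\cQ$, at a cost of $o(1)$ in case (1) and $O(M^{\eps-1})$ in case (2).

By Lemma~\ref{Abound}, we may restore the rest of the contour in the integral involving $\cA_\cQ$, and then move the whole contour to $\Re s=2/5$. That integral is therefore $O(M^\eps N^{-1/10})$. This proves (2). Letting $C\to\infty$ and then $B\to\infty$ proves (1).
\end{proof}

\subsection{The exterior square factor}

\begin{proposition}\label{P2}
We have $P_2\ll N^\eps$ and $\norm{P_2}_{2,C}\ll(1+\abs t)\min(N,C)^{-1/9}$.
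\end{proposition}

\begin{proof}
The coefficients $a_{\cc,2}$ are supported on squares. Put $\gamma_\cc(k)=a_{\cc,2}(k^2)$. Then $\gamma_\cc(k)\ll k^\eps$, which gives the first bound. Put $\Gamma_\cc(K)=K^{-1}\sum_{k\le K}\gamma_\cc(k)$ and $K_0=C^{1/3}$. By partial summation, it suffices to show that
\begin{equation}\label{Gamma}
\norm{\Gamma_\cc(K)}_{2,C}\ll\min(K,K_0)^{-1/3}\qquad(K\ge1).
\end{equation}

The number $\gamma_\cc(k)$ is real and depends only on $\cc\bmod k$, so it extends to all of $\ZZ^6$. Also $\gamma_\cc(p)=\good(1-\lambda^\wedge_\cc(p))$ has mean $O(p^{-1/2})$, by Lemma~\ref{means}. The Chinese remainder theorem gives
\[
\EE[\gamma_\cc(k)\gamma_\cc(k')]\ll(kk')^\eps\prod_{p\parallel kk'}p^{-1/2}.
\]
Write $kk'=ab$, where $b$ is the square-full part. For $K\le K_0$, splitting the box into residue classes gives
\[
K^2\norm{\Gamma_\cc(K)}_{2,C}^2\ll K^\eps\sum_{a\le K^2}a^{-1/2}(K^2/a)^{1/2}+\frac{K^{4+\eps}}C\ll K^{1+\eps}.
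\]
So \eqref{Gamma} holds in this range.

The series $\sum\gamma_\cc(k)k^{-s}$ is $\zeta(s)/L(s,V_\cc,\wedge^2)$ times a finite Euler product, which is holomorphic and $O(C^\eps)$ for $\Re s\ge1/2$. In $\Re s>1/2$, the series thus has at most one pole, a simple one at $s=1$. Let $\rho_\cc$ be the residue. Perron's formula and \eqref{GRH} give $\Gamma_\cc(K)=\rho_\cc+O(C^\eps K^{-1/2+\eps})$ for every $K\ge1$. Hence
\[
\Gamma_\cc(K)=\Gamma_\cc(K_0)+O(K_0^{-1/3})\qquad(K\ge K_0),
\]
and \eqref{Gamma} follows.
\end{proof}

\subsection{The remainder}

\begin{proposition}\label{P3}
We have $P_3\ll N^5$. If $N\le C^{1/2}$, then $\norm{P_3}_{2,C}\ll N^{-1/10}$. If \textup{(SFSC)} holds and $2N\le C^3$, then $\norm{P_3}_{5/3,C}\ll N^{-\eta}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a periodic majorant.} At a good prime, Lemma~\ref{powers}(1) and \eqref{goodT} show that the local factor of $\Phi^{\cc,3}$ is
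\[
\bigl(1-\lambda_\cc(p)p^{-s}-\lambda_V(p)p^{-s-1/2}\bigr)L_p(s,V_\cc)L_p(s+\tfrac12,V)L_p(2s,V_\cc,\wedge^2).
\]
Since $\lambda_\cc(p)^2=\sum_{i\le j}\alpha_i\alpha_j+\lambda^\wedge_\cc(p)$, expanding gives
\[
a_{\cc,3}(p)=0,\qquad a_{\cc,3}(p^2)\ll p^{-1/2},\qquad a_{\cc,3}(p^l)\ll l^{O(1)}.
\]
At a bad prime, the local factor is $\zeta_p(2s)L_p(s+\frac12,V)L_p(s,V_\cc)\sum_lS^\natural_\cc(p^l)p^{-ls}$. Define a multiplicative function $g_\cc$ by $g_\cc(p^l)=\abs{a_{\cc,3}(p^l)}$ at good primes, and by
\[
\sum_{l\ge0}g_\cc(p^l)x^l=(1-x)^{-33}\sum_{l\ge0}\abs{S^\natural_\cc(p^l)}x^l
\]
at bad primes. Then $\abs{a_{\cc,3}(n)}\le g_\cc(n)\ll n^4$, and $g_\cc(n)$ depends only on $\cc\bmod n$. In particular $P_3\ll N^5$, and
\begin{equation}\label{major}
P_3\ll N^{-1/10}\sum_{n\le2N}g_\cc(n)n^{-2/5}.
\end{equation}

\emph{Step 2: short moduli.} Put $b_p(\cc)=\sum_{l\ge1}g_\cc(p^l)p^{-2l/5}$. If $p$ is good, then $b_p\ll p^{-6/5}$. If $p$ is bad, then $b_p\ll p^{-2/5}+\sum_{l\ge1}\abs{S^\natural_\cc(p^l)}p^{-2l/5}$. By Minkowski's inequality and Lemmas~\ref{sparse}(1), \ref{means} and~\ref{powers}(3),
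\[
\EE[\bad b_p^2]^{1/2}\ll p^{-2/5-1/2}+\sum_{l\ge2}p^{-2l/5}\ll p^{-4/5}.
\]
Cauchy--Schwarz then gives $\EE[\bad b_p]\ll p^{-13/10}$. Thus $\EE[(1+b_p)^2]=1+O(p^{-6/5})$.

Let $G_\cc=\sum_{n\le2C^{1/2}}g_\cc(n)n^{-2/5}$. Each term in the expansion of $G_\cc^2$ is nonnegative and has period at most $4C$. By the Chinese remainder theorem,
\begin{equation}\label{Gmean}
\norm{G_\cc}_{2,C}^2\ll\prod_p\EE[(1+b_p)^2]\ll1.
\end{equation}
With \eqref{major}, this proves the proposition for $N\le C^{1/2}$.

\emph{Step 3: long moduli.} Suppose that $C^{1/2}<N\le C^3/2$ and $\norm\cc\le C$. In \eqref{major}, the good primes contribute a factor $O(1)$, and $\prod_{p\mid\Delta(\cc)}(1-p^{-2/5})^{-33}\ll C^\eps$. Only $O(C^\eps)$ integers $n\le2N$ divide $\Delta(\cc)^\infty$. Hence
\begin{equation}\label{max}
P_3\ll C^\eps N^{-1/10}\max_{n\le2N,\ n\mid\Delta(\cc)^\infty}n^{-2/5}\abs{S^\natural_\cc(n)}.
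\end{equation}
By \eqref{classical}, this is $\ll C^\eps\prod_i\kappa(c_i)$, where $\kappa(0)=C^{1/2}$ and $\kappa(c)=\operatorname{sq}(c)^{1/4}$ for $c\ne0$. Since $\sum_{\abs c\le C}\kappa(c)^2\ll C^{1+\eps}$, we get $\norm{P_3}_{2,C}\ll C^\eps$.

Put $\theta=1/1000$. Let $\mathcal E$ be the set of $\cc$ with at least one of the following properties:
\begin{enumerate}
\item[(a)] $G_\cc>C^\theta$;
\item[(b)] some prime $p\ge C^\theta$ is degenerate;
\item[(c)] $p^2\mid\Delta(\cc)$ for some prime $p\in[C^\theta,C^{3/2}]$;
\item[(d)] $p^k\mid\Delta(\cc)$ for some prime $p<C^\theta$ and some $k$ with $p^k>C^{1/12}$.
\end{enumerate}
These have densities $O(C^{-2\theta})$, $O(C^{-\theta})$, $O(C^{-\theta\eta_0})$ and $O(C^{\theta-1/576+\eps})$, by \eqref{Gmean}, Lemma~\ref{sparse}(2), (SFSC) and Lemma~\ref{sparse}(3), respectively. (In (d), take $k$ minimal for each $p$.) H\"older's inequality now gives
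\begin{equation}\label{onE}
\norm{\bm1_{\mathcal E}P_3}_{5/3,C}\le\norm{\bm1_{\mathcal E}}_{10,C}\norm{P_3}_{2,C}\ll C^{-\eta}.
\end{equation}

Let $\cc\notin\mathcal E$. We claim that $S^\natural_\cc(p^l)\ll1$ whenever $p$ is bad and $C^{1/4}<p^l\le C^3$. If $p<C^\theta$, then $l\ge2$ and $p^{\lfloor l/2\rfloor}\ge p^{l/3}>C^{1/12}$, so the sum vanishes by Lemma~\ref{powers}(1). If $p\ge C^\theta$, then $p$ is nodal, and Lemma~\ref{prime} covers $l=1$. When $l\ge2$ we have $p\le C^{3/2}$, so $p^2\nmid\Delta(\cc)$, and Lemma~\ref{powers}(2) gives the claim.

Now take any $n$ occurring in \eqref{max}. Set aside the prime powers $p^l\parallel n$ that exceed $C^{1/4}$. Multiply the others together in groups, closing a group as soon as its product exceeds $C^{1/4}$. Since $n\le C^3$, this writes $n$ as a product of at most twelve coprime factors. Each factor $m$ is either covered by the claim or satisfies $m\le C^{1/2}$. In the latter case $m^{-2/5}\abs{S^\natural_\cc(m)}\le G_\cc\le C^\theta$. So \eqref{max} gives
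\[
P_3\ll C^{-1/20+12\theta+\eps}\ll C^{-1/30}\qquad(\cc\notin\mathcal E).
\]
With \eqref{onE} and $N\le C^3$, this completes the proof.
\end{proof}

\section{A bound on the integral factor}

For $\xxi\ne\bm0$, put $\lambda(\xxi)=\abs{\Delta(\xxi/\norm\xxi)}$, so that $\lambda(\xxi)\ll1$.

\begin{proposition}\label{integral}
Let $w$ be clean. Then $W(r,\xxi)=0$ unless $r\ll1$. We have $W\ll r^{-2}$ and $\nabla_\xxi W\ll r^{-3}$. For $\xxi\ne\bm0$ and $j\ge0$, we have
\[
(r\partial_r)^jW(r,\xxi)\ll_j\norm\xxi^{-2}(1+\norm\xxi)^{-A}\bigl(1+\lambda(\xxi)^8\norm\xxi/r\bigr)^{-1}.
\]
\end{proposition}

\begin{proof}
The vanishing follows from that of $h$. Fix $\chi\in C_c^\infty(\RR)$ equal to $1$ near $F(\operatorname{Supp}w)$, and put $G_r(z)=r\chi(rz)h(r,rz)$. By \eqref{hbound}, each $(r\partial_r)^kG_r$ stays in a bounded subset of Schwartz space for $r\ll1$. We use nothing else about $G_r$. Now
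\[
W=r^{-3}\int w(\xx)G_r(F(\xx)/r)e(-\xxi\cdot\xx/r)\,d\xx=r^3\int w(r\yy)G_r(r^2F(\yy))e(-\xxi\cdot\yy)\,d\yy.
\]
By the second formula, $r\partial_rW$ is the sum of two integrals of the same type, formed with the pairs $(3w+\xx\cdot\nabla w,\,G_r)$ and $(w,\,r\partial_rG_r+2zG_r')$. So we may assume $j=0$.

Since $\norm{\nabla F}\asymp1$ on the support of $w$, the first formula gives $W\ll r^{-2}$ and $\nabla_\xxi W\ll r^{-3}$. This suffices if $v:=\norm\xxi/r\le1$. Assume that $v>1$, and note that $1+\norm\xxi\ll v$. Fourier inversion gives
\[
r^2W=v\int_\RR\int_{\RR^6}\widehat G_r(\norm\xxi\tau)\,w(\xx)\,e(v\phi(\tau,\xx))\,d\xx\,d\tau,\qquad
\phi=\tau F(\xx)-\frac{\xxi\cdot\xx}{\norm\xxi}.
\]
If $\abs\tau$ is small enough or large enough, then $\norm{\nabla_\xx\phi}\gg1+\abs\tau$, and the inner integral is $O(v^{-A}(1+\abs\tau)^{-A})$. So we may insert a fixed smooth cutoff to a range $\abs\tau\asymp1$. The amplitude then has fixed compact support, and all its derivatives are $O((1+\norm\xxi)^{-A})$.

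We estimate what remains in two ways. First, the Hessian of $\phi$ in $\xx$ is diagonal with entries of size $\asymp1$, because $w$ is clean. Stationary phase saves $v^{-3}$ in the inner integral, so
\[
r^2W\ll v^{-2}(1+\norm\xxi)^{-A}.
\]
Second, the gradient of $\phi$ in all seven variables is $\nabla\phi=(F(\xx),\,\tau\nabla F(\xx)-\xxi/\norm\xxi)$. By \eqref{div},
\[
\lambda(\xxi)\le\abs{\Delta(\tau\nabla F(\xx))}+O(\norm{\nabla\phi})\ll\norm{\nabla\phi}.
\]
If $\lambda(\xxi)>0$, four integrations by parts \cite[Theorem~7.7.1]{Hor} therefore give
\[
r^2W\ll v\,(\lambda(\xxi)^2v)^{-4}(1+\norm\xxi)^{-A}.
\]
The smaller of these two bounds is the required one.
\end{proof}

\section{Endgame}

\subsection{Decomposition}

Let $w$ be clean. Let $C\ge2$ and $N_1,N_2,N_3\ge1$ run over powers of $2$, and put
\[
u=C/Z,\qquad R=N_1N_2N_3/Z^3.
\]
In $\Sigma(\cS_1)$, write $S^\natural_\cc=a_{\cc,1}*a_{\cc,2}*a_{\cc,3}$ and insert the partition of unity $\psi(2\norm\cc/C)\prod_j\psi(n_j/N_j)$. On its support, $\rho=\prod_j(n_j/N_j)$ lies in $[\frac18,8]$. Fix $\chi\in C_c^\infty(\RR_{>0})$ equal to $1$ on that interval. Mellin inversion in $\rho$ gives
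\begin{equation}\label{decomp}
\Sigma(\cS_1)=\sum_{C,N_1,N_2,N_3}\int_\RR\cT\,dt,\qquad
\cT=Z^{-6}\sum_{\cc\in\cS_1}\Omega(\cc)P_1P_2P_3,
\end{equation}
where $P_j=P_j(\cc;N_j,t)$ and
\[
\Omega(\cc)=\frac{\psi(2\norm\cc/C)}{2\pi}\int_0^\infty\chi(\rho)W(R\rho,\cc/Z)\rho^{it}\,\frac{d\rho}\rho.
\]
The weight $\Omega$ is supported on $C/4<\norm\cc<C$. It vanishes unless $R\ll1$, which we assume from now on. Integration by parts and Proposition~\ref{integral} give
\begin{equation}\label{Omega}
\Omega(\cc)\ll\frac{\omega_\cc}{u^2(1+u)^A(1+\abs t)^A},\qquad
\omega_\cc:=\bigl(1+\lambda(\cc)^8u/R\bigr)^{-1}\le1.
\end{equation}

Apply Lemma~\ref{sparse}(4) with $y=(R/u)^{1/16}$. Outside the set considered there, $\omega_\cc\le(R/u)^{1/2}$. Moreover, both $R/u$ and $1/C$ are $O(R^{1/3}/u)$, since $Z^{-3}\le R\ll1$. Hence
\begin{equation}\label{omega}
\norm{\omega_\cc}_{2,C}\ll(R^{1/3}/u)^{1/1536}.
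\end{equation}

\subsection{Sharp bounds}

We measure the distance of a piece $\cT$ from the dominant range by
\[
\Lambda=\max(u,\ 1/u,\ 1/R,\ N_2,\ N_3,\ \abs t).
\]

\begin{proposition}\label{piece}
Under \textup{(HW)}, \textup{(R2$'$)} and \textup{(SFSC)}, we have $\cT\ll\Lambda^{-\eta}(1+\abs t)^{-2}$. Without \textup{(R2$'$)}, the same bound holds with an extra factor $Z^\eps$.
\end{proposition}

\begin{proof}
\emph{Case 1: $C\ge Z^{1/2}$ and $N_3\le Z^{1/4}$.} Here $N_3\le C^{1/2}$ and $N_2\ll C^6$. Estimate one of $\omega_\cc$, $P_2$, $P_3$ in mean square and the other two pointwise. By \eqref{omega} and Propositions~\ref{P2} and~\ref{P3},
\[
\frac{\norm{\omega_\cc P_2P_3}_{2,C}}{1+\abs t}\ll\min\Bigl\{(R^{1/3}/u)^{1/1536}N_2^\eps N_3^5,\ \ N_2^{-1/54}N_3^5,\ \ N_2^\eps N_3^{-1/10}\Bigr\}.
\]
The geometric mean of the three terms, with weights $\frac1{200}$, $\frac1{200}$, $\frac{99}{100}$, is
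\[
\ll(1+u^{-1/2})\bigl(R/(N_2N_3)\bigr)^\eta.
\]
Since $N_1\ll Z^3$, the bound \eqref{P1mean} gives $\norm{P_1}_{2,C}\ll(1+u^{-3})(1+\abs t)$. By \eqref{Omega} and Cauchy--Schwarz,
\[
\cT\ll\frac{u^4\,\norm{P_1}_{2,C}\norm{\omega_\cc P_2P_3}_{2,C}}{(1+u)^A(1+\abs t)^A}
\ll\frac{u^{1/2}}{(1+u)^A(1+\abs t)^A}\Bigl(\frac R{N_2N_3}\Bigr)^\eta.
\]
This is satisfactory. If (R2$'$) is not available, use \eqref{P1sup} in place of \eqref{P1mean}.

\emph{Case 2: $C<Z^{1/2}$ or $N_3>Z^{1/4}$.} Choose $C'\asymp\max(C,Z)$ with $C'\ge C$ and $(C')^3\ge2N_3$. H\"older's inequality and Proposition~\ref{P3}, applied at scale $C'$, give
\[
\sum_{\cc\in\cS_1,\ \norm\cc\le C}\abs{P_3}\ll C^{12/5}(C')^{18/5}N_3^{-\eta}.
\]
Bounding $P_1$, $P_2$ and $\omega_\cc$ pointwise, we obtain
\[
\cT\ll\frac{Z^\eps u^{2/5}N_3^{-\eta}}{(1+u)^A(1+\abs t)^A}\ll\frac{Z^{-\eta}u^{1/5}}{(1+u)^A(1+\abs t)^A},
\]
because $u<Z^{-1/2}$ or $N_3>Z^{1/4}$. This is satisfactory too, as $1/R$, $N_2$ and $N_3$ are $O(Z^3)$.
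\end{proof}

Only $O(k^4)$ quadruples $(C,N_1,N_2,N_3)$ allow $\Lambda\le2^k$. So under (HW), (R2$'$) and (SFSC),
\begin{equation}\label{tail}
\sum_{C,N_1,N_2,N_3}\int_\RR\bm1_{\Lambda\ge\Lambda_0}\abs\cT\,dt\ll\Lambda_0^{-\eta}\qquad(\Lambda_0\ge1).
\end{equation}
Without (R2$'$), the bound is $Z^\eps\Lambda_0^{-\eta}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{reduction}, and \eqref{tail} with $\Lambda_0=1$, we have $N_{F,w}(X)\ll X^3$ for clean $w$. Choose a clean $w\ge0$ with $w\ge1$ on $[\frac12,1]^3\times[-1,-\frac12]^3$. Then $\sum_{X/2<x\le X}e(\alpha x^3)$ has norm $O(X^{1/2})$ in $L^6([0,1])$. By Minkowski's inequality, so does $\sum_{\abs x\le X}e(\alpha x^3)$. That is, $N_F(X)\ll X^3$.

If $S$ has positive lower density and $X$ is large, then $S\cap[0,X]$ supplies $\gg X^3$ triples. By Cauchy--Schwarz, $F_0$ takes $\gg X^6/N_F(X)\gg X^3$ distinct values on them, all in $[0,3X^3]$.
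\end{proof}

\subsection{Cancellation}\label{cancel}

It remains to treat the pieces with $\Lambda\le\Lambda_0$. For these,
\[
Z/\Lambda_0\le C\le\Lambda_0Z,\qquad\Lambda_0^{-6}C^3\le N_1\ll\Lambda_0^3C^3.
\]
By Proposition~\ref{integral}, the weight $\Omega$ is $O(\Lambda_0^2)$, and it varies by $O(\Lambda_0^4/M)$ on a cell of level $M$. The coefficients $a_{\cc,2}(n)$ and $a_{\cc,3}(n)$ are determined by $\cc\bmod n$ and by the factors $L_p(s,V_\cc)$ with $p\mid n$.

\begin{proof}[Proof of Theorem~\ref{T2}, apart from the assertion on $F_0$]
By \eqref{reduction} and \eqref{tail}, it suffices to show that $\cT=o(1)$, uniformly for $\Lambda\le\Lambda_0$, when $\Lambda_0$ is fixed. Let $d=\lfloor2\Lambda_0\rfloor!$ and $0<\beta<1$.

By Lemma~\ref{sparse}(3), we can choose $k$ so that the set
\[
\mathcal K=\{\cc:v_p(\Delta(\cc))\le k\text{ for all }p\mid d\}
\]
has a complement of density $O(\beta)$ at all large scales. Each of its defining conditions cuts out a compact open subset of $\ZZ_p^6$ on which $\Delta\ne0$. By Kisin's theorem, there is thus a multiple $q$ of $d$ such that $\mathcal K$ is a union of classes modulo $q$, with $L_p(s,V_\cc)$ constant on each class for every $p\mid d$. On each of these classes, $P_2P_3$ is constant.

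Fix an integer $M\ge\max(q,1/\beta)$, and cut $\mathcal K\cap[-C,C)^6$ into $O_M(1)$ cells $\cQ$ of level $M$ and modulus $q$. Use Cauchy--Schwarz for the terms outside $\mathcal K$ and for the variation of $\Omega$ within cells. By \eqref{P1mean} and Proposition~\ref{cells}(1),
\[
\cT\ll_{\Lambda_0}\beta^{1/2}\norm{P_1}_{2,C}+C^{-6}\sum_\cQ\Bigl|\sum_{\cc\in\cQ}P_1\Bigr|\ll_{\Lambda_0}\beta^{1/2}+o(1).
\]
As $\beta$ is arbitrary, $E_{F,w}(X)=o(X^3)$ for clean $w$.

If $V$ is everywhere locally soluble, then $\fS>0$. A clean $w\ge0$ with $\sigma_w>0$ then produces a rational point.

Finally, let $F=x_1^3+\dots+x_6^3$. Any $w$ is the sum of a clean weight and a weight $w'$, with $\abs{w'}\le\abs w$, supported where $\min\abs{x_i}\le\beta$. By H\"older's inequality and Theorem~\ref{T1}, the support of $w'(\xx/X)$ contains $O(\beta^{1/2}X^3)$ zeros of $F$ once $X\ge1/\beta$. This bounds both $N_{F,w'}(X)$ and the sum over $\Upsilon$. The same argument with integrals in place of sums gives $\sigma_{w'}\ll\beta^{1/2}$. Let $\beta\to0$.
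\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume that $\eta_1\le1/10$ and that $X$ is large. Take $\Lambda_0=Z^\theta$, with $\theta>0$ small in terms of $\eta_1$ and $\deg H$. The pieces with $\Lambda\ge\Lambda_0$ contribute $O(Z^{\eps-\theta\eta})$ to \eqref{decomp}.

In any other piece, put $M=\lfloor C^{\eta_1}\rfloor$ and expand $P_2P_3$ as a sum over $n_2,n_3\le2\Lambda_0$. Fix one term, and let $d=2n_2n_3$. Since $\theta$ is small, we have $d\le M^{1/2}$, and Proposition~\ref{cells}(2) applies to $P_1$. Let $g(\cc)$ be the largest divisor of $H(\cc)$ that divides $d^\infty$, with $g(\cc)=\infty$ if $H(\cc)=0$.

If $g(\cc)>M^{1/2}$, then $H(\cc)$ has a divisor $m\mid d^\infty$ with $M^{1/2}<m\le M$. There are $O(C^\eps)$ such $m$. By Lemma~\ref{sparse}(3), these $\cc$ have density $O(C^\eps M^{-1/(2\deg H)})$.

For each $g\le M^{1/2}$, the set $\{\cc:g(\cc)=g\}$ is a union of classes modulo $dg$, and $dg\le M$. By (EKL), the product $a_{\cc,2}(n_2)a_{\cc,3}(n_3)$ is constant on each class. Cut all these classes into cells of level $M$. The cells are disjoint, so their sizes sum to $O(C^6)$.

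Apply Proposition~\ref{cells}(2) to each cell. Use \eqref{P1sup} for the discarded $\cc$ and for the variation of $\Omega$. This gives
\[
\cT\ll\Lambda_0^{O(1)}Z^\eps\bigl(M^{-1/(2\deg H)}+M^{-1/3}\bigr),
\]
where the exponent $O(1)$ is absolute. For small $\theta$, these pieces therefore also contribute a negative power of $Z$. Now use \eqref{reduction}.
\end{proof}

\subsection{Sums of three cubes}\label{three}

We finish with the variance argument of Ghosh--Sarnak \cite{GS} and Diaconu \cite{Di}, using fixed smooth weights as in \cite{Wd}.

\begin{proof}[End of the proof of Theorem~\ref{T2}]
Let $F=x_1^3+\dots+x_6^3$. Fix smooth functions $\chi,\varphi$ with values in $[0,1]$ and compact support in $(-2,2)$ and $(1,2)$, respectively, with $\chi=1$ on $[-1,1]$ and $\varphi\ne0$. For an integer $J\ge1$, put
\[
\nu(\yy)=\chi(F_0(\yy))\sum_{j=1}^J\varphi(y_1/2^j)\varphi(y_2/2^j),\qquad
r(a)=\sum_{F_0(\yy)=a}\nu(\yy/X).
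\]
Then $0\le\nu\le1$. On the support of the $j$th term we have $y_1,y_2>2$ and $\max(y_1,y_2)<-y_3\ll2^j$. So the image of the measure $\nu(\yy)\,d\yy$ under $F_0$ has the continuous density
\[
\varrho(t)=\int_{F_0(\yy)=t}\frac{\nu(\yy)}{3y_3^2}\,dy_1\,dy_2\asymp J\chi(t).
\]

The weight $w(\yy,\bm z)=\nu(\yy)\nu(-\bm z)$ is clean, with $N_{F,w}(X)=\sum_ar(a)^2$ and $\sigma_w=\int\varrho^2$. It is classical that $\Upsilon$ consists of the fifteen spaces on which the coordinates cancel in pairs (see \cite[\S1]{Wd}). No two coordinates of $\yy$ cancel on the support of $\nu$. So only the six spaces on which $-\bm z$ is a permutation of $\yy$ contribute, and each gives at most $\sum_\yy\nu(\yy/X)\sim X^3\int\varrho\ll JX^3$. The asymptotic formula already proved yields
\[
\limsup_{X\to\infty}X^{-3}\sum_ar(a)^2\le\fS\int\varrho^2+O(J).
\]

Let $s_Q(a)=Q^{-2}\#\{\yy\bmod Q:F_0(\yy)\equiv a\}$. This function of $a$ has mean $1$ and mean square $\fS(Q)$. Splitting into classes modulo $Q$ and taking Riemann sums, we see that $\sum_ar(a)s_Q(a)\varrho(a/X^3)$ and $\sum_as_Q(a)^2\varrho(a/X^3)^2$ are both asymptotic to $X^3\fS(Q)\int\varrho^2$. Take $Q=k!$ with $k$ so large that $\abs{\fS-\fS(Q)}\le1/J$. Then
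\begin{equation}\label{variance}
\limsup_{X\to\infty}X^{-3}\sum_a\bigl(r(a)-s_Q(a)\varrho(a/X^3)\bigr)^2\ll J.
\end{equation}

It remains to see that $s_Q(a)$ is rarely small. Let $a\not\equiv\pm4\bmod9$. For $p\ne3$, the congruence $F_0(\yy)\equiv a\bmod p$ has a solution with $p\nmid y_1$: use $(1,-1,0)$ if $p\mid a$, and the Cauchy--Davenport theorem otherwise. There is also a solution modulo $9$ with $3\nmid y_1$. By Hensel's lemma, $s_{p^l}(a)\ge p^{-2}$ for all $p$ and $l$.

Given $P$, write $Q=Q_1Q_2$, where $Q_1$ collects the prime factors $p\le P$. Then $s_Q=s_{Q_1}s_{Q_2}$, and $s_{Q_1}(a)\ge\gamma_P:=\prod_{p\le P}p^{-2}$. By \eqref{SQ}, the variance of $s_{Q_2}$ is
\[
\fS(Q_2)-1\le\beta_P:=\sum_{n>P}n^{-5/2}\abs{S^\natural_{\bm0}(n)}.
\]
So $s_{Q_2}(a)\ge1/2$ outside a periodic set of density at most $4\beta_P$. Any remaining $a\not\equiv\pm4\bmod9$ with $\abs a\le X^3$ and $a\notin F_0(\ZZ^3)$ contributes $\gg\gamma_P^2J^2$ to the sum in \eqref{variance}. Hence the integers $a\not\equiv\pm4\bmod9$ outside $F_0(\ZZ^3)$ have upper density $O(\gamma_P^{-2}J^{-1}+\beta_P)$. Let $J\to\infty$, and then $P\to\infty$.
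\end{proof}

\end{document}
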